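\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}

\title{Sign Coherence under Random Mutation: a Complete Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

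\begin{abstract}
Gekhtman and Nakanishi observed that random mutation tends to make the $c$-vectors of a cluster algebra of geometric type sign-coherent. Burcroff and Neville proved this for mutation-infinite quivers. We determine all skew-symmetrizable matrices for which it is true. For a connected matrix of rank at least $3$, a random mutation sequence is eventually sign-coherent with probability $1$, unless some nonzero frozen row makes the extended matrix mutation-finite, in which case the probability is $0$. The exceptions are the finite types, the affine types, surfaces and orbifolds with boundary, and $X_6$. One of our tools is a bound, uniform over the whole mutation class, on the extent to which two frozen rows can disagree in sign.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{cluster algebra} of geometric type is built from an integer matrix by iterating an operation called \emph{mutation}. The matrix consists of a skew-symmetrizable square part $B$, whose size $n$ is the \emph{rank}, and some number of \emph{frozen rows}. When $B$ is skew-symmetric, this is the same data as a \emph{quiver} with mutable and frozen vertices. The columns of the frozen part are the \emph{$c$-vectors}.

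If the frozen rows start as the identity matrix, then every later $c$-vector is either nonnegative or nonpositive. This \emph{sign coherence} theorem was conjectured by Fomin and Zelevinsky \cite{FZ4} and proved in \cite{DWZ,GHKK}, and much of the structure theory of cluster algebras rests on it. Gekhtman and Nakanishi \cite{GN} found in experiments that the initial condition hardly matters: whatever frozen rows they started with, enough random mutations produced sign-coherent $c$-vectors. This led to their \emph{asymptotic sign coherence conjecture}, which they verified in rank $2$ and for one mutation sequence on the Markov quiver.

Burcroff and Neville \cite{BN} proved that the observation is correct, with probability $1$, when $B$ is skew-symmetric and mutation-infinite. Their proof uses infinite trees in the mutation graph, and it leaves two problems. One is the skew-symmetrizable case, which they raise. The other is the mutation-finite case, where such trees are in general not available. It contains all cluster algebras from surfaces, and in rank at least $3$ it was understood only for the Markov quiver.

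We solve both problems. Following \cite{GN}, call a mutation sequence \emph{eventually sign-coherent} if any two nonzero integer frozen rows have, from some point on, the same signs and no zero entries.

\begin{thm}\label{thm:main}
Let $B$ be a connected skew-symmetrizable matrix of rank $n\ge3$. Let $m_1,m_2,\dots$ be chosen independently and uniformly from $[n]$. The following are equivalent.
\begin{enumerate}
\item With probability $1$, the sequence $\mathbf M=m_1m_2\cdots$ is eventually sign-coherent.
\item No nonzero integer frozen row extends $B$ to a mutation-finite matrix.
\item $B$ is mutation-infinite, or comes from a surface or orbifold without boundary, or has one of the seven exceptional elliptic types, or has type $X_7$.
\end{enumerate}
In all other cases, namely finite type, affine type, surfaces and orbifolds with boundary, and $X_6$, the probability is $0$.
\end{thm}

The equivalence of (2) and (3) is the classification of Felikson and Tumarkin \cite{FeT}. What we prove is that a frozen row with a finite orbit is the only obstruction to (1). The answer is sensitive to small changes: (1) holds for a torus with a puncture and for $X_7$, but not for a torus with a hole or for $X_6$.

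For mutation-infinite $B$ we follow the strategy of \cite{BN}, with a new invariant cone of frozen rows that allows real weights. For mutation-finite $B$ we need other ideas, beginning with a quantitative form of sign coherence. Write $a^t$ for the frozen row $a$ after a mutation sequence $t$, and $|a|$ for its largest initial entry in absolute value.

\begin{thm}[cf.\ Theorem~\ref{thm:bound}]\label{thm:introbound}
Suppose a quiver has a nondegenerate potential with finite-dimensional Jacobian algebra, as it does if it has a maximal green sequence. Then there is a constant $K$ such that
\[a^t_i\,b^t_i\ \ge\ -K\,|a|\,|b|\]
for all frozen rows $a,b$, all mutation sequences $t$ and all $i\in[n]$.
\end{thm}

Thus two integer rows can have opposite signs only where both are small. Gekhtman and Nakanishi also suggest a variant of their conjecture in which one assumes that all frozen entries tend to infinity in absolute value. Theorem~\ref{thm:introbound} proves that variant for these quivers, with no further condition on the sequence.

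It remains to keep the entries from being small infinitely often. We combine the bound with a martingale argument, and reduce Theorem~\ref{thm:main} to finding a single mutation loop with suitable eigenvectors. Surfaces and orbifolds have such a loop, coming from a pseudo-Anosov map, and for $X_7$ we write one down. The elliptic types are treated with sheaves on weighted projective lines.

\medskip
\textbf{Additional related work.}
The forks of Section~\ref{sec:forks}, and the idea of growing one a vertex at a time, are due to Warkentin \cite{Wa}. Our aligned rows are a scale-invariant version of the ice forks of \cite{BN}. Theorem~\ref{thm:introbound} comes from the $E$-invariant of \cite{DWZ,DF}. Plamondon \cite[Section 2]{Pl} showed that vanishing of this invariant implies sign coherence, and our proof makes his argument quantitative; see also Cao's $F$-invariant \cite{Cao}. Ishibashi and Kano \cite{IK} related north--south dynamics of pseudo-Anosov maps to the stability of signs along periodic mutation sequences. Our use of stationary measures goes back to Furstenberg (see \cite{BL}) and to Kaimanovich and Masur \cite{KM}. The conjecture in \cite{GN} is formulated for all monotone balanced sequences. We make no claim about that deterministic formulation.

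\medskip
\textbf{Structure of the paper.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:forks} treats mutation-infinite matrices. Section~\ref{sec:bound} proves Theorem~\ref{thm:introbound}. In Section~\ref{sec:criterion} we prove the criterion in terms of a loop, and in Section~\ref{sec:surfaces} we apply it to surfaces, orbifolds and $X_7$. Section~\ref{sec:elliptic} covers the elliptic types. Section~\ref{sec:converse} handles the exceptions and completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matrices and mutation}
Throughout, $B=(b_{ij})$ is a skew-symmetrizable integer matrix of rank $n\ge3$. We write $i\to j$ if $b_{ij}>0$, and assume that the resulting graph is connected. The \emph{diagram} of $B$ is this graph with the weights $|b_{ij}b_{ji}|$. Put $[x]_+=\max(x,0)$. Mutation at $k$ changes a frozen row $a$ by
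\begin{equation}\label{eq:mut}
a'_k=-a_k,\qquad a'_j=a_j+[a_k]_+[b_{kj}]_+-[-a_k]_+[-b_{kj}]_+\quad(j\ne k).
\end{equation}
Row $k$ of $B$ changes sign, and the other rows of $B$ change by the same formula. The map \eqref{eq:mut} is linear on each half-space $\pm a_k\ge0$. Both linear pieces are invertible over $\Z$ and carry the row space of $B$ onto that of $\mu_k(B)$.

Let $\T$ be the group generated by the letters $k\in[n]$ with relations $k^2=1$. Its Cayley graph is an $n$-regular tree. We call its elements \emph{seeds} and write $o$ for the identity. Mutating along the word $t$ turns $B$ into $B^t$ and $a$ into $a^t$. We identify a row $a$ with the family $(a^t)_{t\in\T}$, and put $|a|_t=\max_i|a_i^t|$ and $|a|=|a|_o$. Rows are real unless stated otherwise.

Mutation commutes with $(B,a)\mapsto(-B,-a)$, so sign conventions in the results we quote are immaterial. It also commutes with $(B,a)\mapsto(DBD^{-1},aD^{-1})$ for a positive diagonal matrix $D$. Two matrices with the same diagram are related by such a $D$ with rational entries. Hence Theorem~\ref{thm:main} depends only on the diagram.

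\subsection{Sign coherence}
A mutation sequence $\mathbf M=m_1m_2\cdots$ visits the seeds $t_k=m_1\cdots m_k$. For a random sequence this is the simple random walk on $\T$. We write $\Prob_t$ for the law of the walk started at $t$.

\begin{defn}
For rows $a,b$, let $\cE(a,b)$ be the event that $a^{t_k}_ib^{t_k}_i>0$ for all $i\in[n]$ and all large $k$. A sequence is \emph{eventually sign-coherent} if $\cE(a,b)$ holds for all nonzero integer rows $a,b$.
\end{defn}

For quivers, this says that every quiver with mutable part $B$ and at least one frozen vertex, none of them isolated, is eventually sign-coherent in the sense of \cite{BN}. There are countably many pairs of integer rows, so we may treat one pair at a time. We will use the following consequence of L\'evy's zero--one law.

\begin{lem}\label{lem:levy}
If an event $\cE$ is invariant under shifting the walk in time and $\inf_t\Prob_t(\cE)>0$, then $\Prob_o(\cE)=1$.
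\end{lem}

\begin{proof}
The probability of $\cE$ given the first $k$ steps is $\Prob_{t_k}(\cE)$, and it converges almost surely to the indicator of $\cE$.
\end{proof}

We also need classical sign coherence \cite{GHKK} and the duality $C_t^{B;o}=(C_o^{-B^t;t})^{-1}$ of \cite[Theorem 1.2]{NZ}. Together they say the following.

\begin{thm}\label{thm:classical}
For each seed $t$ there is an invertible integer matrix $C_t$, each of whose columns is nonnegative or nonpositive, such that $a^t=a^oC_t$ whenever $a^o\ge0$ or $a^t\le0$.
\end{thm}

\subsection{Finite mutation type}
By \cite{FeST1,FeST2,FeST3}, a mutation-finite $B$ comes from a triangulated surface or orbifold, or its diagram is of finite type, of affine type, of type $X_6$ or $X_7$, or of one of the seven \emph{elliptic} types
\[E_6^{(1,1)},\ E_7^{(1,1)},\ E_8^{(1,1)},\ G_2^{(*,+)},\ G_2^{(*,*)},\ F_4^{(*,+)},\ F_4^{(*,*)}.\]

An \emph{unfolding} of $B$ is a skew-symmetric matrix $\widetilde B$ whose indices are split into sets $I_1,\dots,I_n$, with the following property. Each column of the $I_i\times I_j$ block sums to $b_{ij}$ and has entries weakly of the sign of $b_{ij}$, and this persists when mutation at $k$ is matched with mutation at all of $I_k$. Repeating $a_j$ at every index of $I_j$ then lifts rows of $B$ to rows of $\widetilde B$, compatibly with mutation.

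We use two kinds of unfolding \cite{FeST2,FeST3}. Every orbifold diagram belongs to a matrix that unfolds to the surface obtained by turning each orbifold point into a puncture, and each pending arc into a pair of tagged arcs. Every elliptic diagram belongs to a matrix that unfolds to one of $E_6^{(1,1)},E_7^{(1,1)},E_8^{(1,1)}$.

\section{Forks and mutation-infinite matrices}\label{sec:forks}

The goal of this section is to remove the skew-symmetry assumption from the theorem of \cite{BN}.

\begin{thm}\label{thm:infinite}
If $B$ is mutation-infinite, then $\Prob_o(\cE(a,b))=1$ for all nonzero rows $a,b$.
\end{thm}

In this section we conjugate $B$ by a positive diagonal matrix to make it real and skew-symmetric. In every seed its entries are then square roots of integers, up to sign. So a nonzero entry has absolute value at least $1$, and an entry larger than $2$ is at least $\sqrt5$.

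\begin{defn}
Let $S\subseteq[n]$ have at least two elements, and let $r\in S$. We call $B|_S$ a \emph{fork with return $r$} if $|b_{ij}|>2$ for distinct $i,j\in S$, the graph on $S\setminus r$ is acyclic, and $b_{ji}\ge\max(b_{ir},b_{rj})$ whenever $i\to r\to j$ in $S$. A row $a$ is \emph{aligned} on this fork if:
\begin{enumerate}
\item[(A1)] there is no arrow $i\to j$ in $S\setminus r$ with $a_i>0>a_j$;
\item[(A2)] for $j\in S$, if $a_r>0$ and $r\to j$ then $a_j\le-a_r$, and if $a_r<0$ and $j\to r$ then $a_j\ge-a_r$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:step}
Let $B|_S$ be a fork with return $r$, let $a$ be aligned, and mutate at $k\in S\setminus r$. Then $B'|_S$ is a fork with return $k$, and $a'$ is aligned. Moreover, for $j\in S$:
\begin{enumerate}
\item[(a)] if $a_kb_{kj}>0$, then $a'_j$ has the sign of $a_k$ and $|a'_j|\ge(|b_{kj}|-1)|a_k|$;
\item[(b)] $|a'_j|\ge|a_j|$, and a nonzero entry with $j\ne r,k$ keeps its sign;
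\item[(c)] $a'_rb_{kr}\ge0$, with strict inequality if $a_r\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I$ and $O$ be the sets of in-neighbors and out-neighbors of $k$ in $S$, and take $i\in I$, $j\in O$. If $r\notin\{i,j\}$, then $b_{ij}>0$ by acyclicity. Otherwise the fork inequality gives $b_{ij}\ge-\max(b_{ik},b_{kj})$. In both cases
\[b'_{ij}=b_{ij}+b_{ik}b_{kj}\ge\max(b_{ik},b_{kj}).\]
Arrows inside $I$ and inside $O$ are unchanged. If $r\in I$, then $i\to r\to k$ forces $k\to i$, so $r$ is a source of $I$. Likewise, if $r\in O$ then it is a sink of $O$. Thus $B'|_{S\setminus k}$ is acyclic, with $r$ as a source or a sink respectively, and $B'|_S$ is a fork with return $k$.

By symmetry assume $a_k\ge0$. Entries in $I$ do not change, and $a'_j=a_j+a_kb_{kj}$ for $j\in O$. If $a_k>0$ and $j\in O\setminus r$, then $a_j\ge0$ by (A1). If $r\in O$, then $a_r\ge-a_k$ by (A2). If $r\in I$, then $a_r\le0$ by (A2). These three facts give (a), (b) and (c), and (a) gives (A2) for $a'$.

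Suppose an arrow $i\to j$ of $B'|_{S\setminus k}$ has $a'_i>0>a'_j$. By (c) it does not involve $r$, so it is also an arrow of $B$. If $a_k>0$, then $j\in I$ by (a), and hence $i\in I$. So for either value of $a_k$ the two entries are unchanged, which contradicts (A1).
\end{proof}

Call a word in $S$ \emph{outward} if it is reduced and does not begin with the return. By Lemma~\ref{lem:step}, outward words preserve forks and aligned rows. Below, ``bounded'' means bounded in terms of $n$.

\begin{lem}\label{lem:sync}
Let $B|_S$ be a fork.
\begin{enumerate}
\item If $a$ is aligned and nonzero on $S$, then an outward word of bounded length makes all its entries on $S$ nonzero. If $a$ is a row of $B$, we can make them all larger than $2$ in absolute value.
\item Consider the aligned rows with no zero entry on $S$. After an outward word that uses every letter of $S$ at least twice, they all have the same signs on $S$.
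\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $k$ with $a_k\ne0$ and any $j\ne k$, and mutate alternately at $j$ and $k$. Put $\pi_k=a_kb_{kj}$ and $\pi_j=a_jb_{jk}$. Mutation at $k$ preserves $\pi_k$. It negates $\pi_j$ if $\pi_k\le0$, and it makes $\pi_j$ positive if $\pi_k>0$, by Lemma~\ref{lem:step}(a). The same holds with $j$ and $k$ exchanged. So within four steps we mutate at a vertex $l$ with $\pi_l>0$, and then every later step is of this kind. From then on, each step makes the other entry at least $\sqrt5-1$ times as large as the mutated one. Repeat for each $j$. Absolute values never decrease, by Lemma~\ref{lem:step}(b).

(2) If $j$ is followed by $k$ in the word, then Lemma~\ref{lem:step}(c) determines the sign at $j$ after the mutation at $k$, independently of the row. By (b) that sign persists until $j$ is mutated again, and then it is reversed. This determines every sign at the end of the word.
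\end{proof}

\begin{prop}\label{prop:trap}
Let $B$ be mutation-infinite and $a\ne0$. Within bounded distance of any seed there is a seed where the whole matrix is a fork, and where $a$ is aligned and has no zero entry.
\end{prop}

\begin{proof}
We build a growing set $S$ with the following property: $B|_S$ is a fork, and $a$ and all rows of $B$ indexed outside $S$ are aligned on it.

Only finitely many matrices of rank $n$ have all entries at most $2$. So after boundedly many steps the largest entry $b=b_{rk}$ exceeds $2$. Take $S=\{r,k\}$. A row $c$ fails to be aligned for the return $r$ exactly when $c_r>0$ and $c_r+c_k>0$. It fails for the return $k$ exactly when $c_k<0$ and $c_r+c_k<0$. Hence $a$ is aligned for one of these choices, and by symmetry we may assume it is $r$.

Now mutate alternately at $k$ and $r$. If $c$ is unaligned both before and after the mutation at $k$, then $c_k<0$ and $(b-1)|c_k|<c_r$. So while $c$ remains unaligned, its entry at the return is nonzero and shrinks by a factor $b-1$ at each step. For a row of $B$ this entry starts at most $b$ and stays at least $1$. Since $(b-1)^4>b$, four steps align all rows of $B$ indexed outside $S$.

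Suppose $S\ne[n]$ has the property. By connectedness, some $v\notin S$ has a nonzero row on $S$. Apply Lemma~\ref{lem:sync}(1) to each of our rows that is nonzero on $S$, and then apply Lemma~\ref{lem:sync}(2). Let $r$ be the new return. Now $|b_{vj}|>2$ for all $j\in S$, and each of our rows is zero on $S$ or has the same signs there as row $v$.

We claim that $B|_{S\cup v}$ is a fork with return $r$. Condition (A1) for row $v$ excludes a $3$-cycle through $v$ avoiding $r$, so the complete graph on $(S\cup v)\setminus r$ is acyclic. If $v\to r\to j$, then $b_{jv}\ge b_{vr}$ by (A2). Lemma~\ref{lem:step}(a), applied to the last mutation, gives $b_{jv}\ge(b_{rj}-1)b_{vr}\ge b_{rj}$. The case $j\to r\to v$ is symmetric.

Let $c$ be one of the other rows. If $v\to j$ with $j\in S$, then $c_j\ge0$, and if $j\to v$, then $c_j\le0$. Hence the conditions (A1) and (A2) that involve $v$ are vacuous, and $c$ is aligned on $S\cup v$. When $S=[n]$, we finish by applying Lemma~\ref{lem:sync}(1) to $a$.
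\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Call the set of seeds reached by outward words from a seed as in Proposition~\ref{prop:trap} a \emph{trap} for $a$. Started at the root of a trap, the walk never leaves it with probability $(n-2)/(n-1)$. By Proposition~\ref{prop:trap} and Lemma~\ref{lem:levy}, the walk almost surely stays in some trap for $a$ from some time on. The same holds for $b$.

The walk converges to an end of $\T$, and almost surely the reduced word of that end uses every letter infinitely often. So for large $k$, the paths from the two roots to $t_k$ share a final segment that uses every letter twice. Apply Lemma~\ref{lem:sync}(2) to this segment.
\end{proof}

\section{Bounded incoherence}\label{sec:bound}

Let $B$ be skew-symmetric, and suppose its quiver has a nondegenerate potential over $\C$ with finite-dimensional Jacobian algebra. The associated cluster category $\cC$ is Hom-finite and $2$-Calabi--Yau \cite{Am}, and each seed $t$ gives a cluster-tilting object $T_t=\bigoplus_iT_{t,i}$. Every object $X$ lies in a triangle
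\[T^1\to T^0\to X\to T^1[1]\]
with $T^0,T^1\in\add T_t$ and with the first map in the radical. The \emph{index} of $X$ at $t$ is $[T^0]-[T^1]\in\Z^n$.

We use Plamondon's theorem that generic objects are compatible with mutation \cite[Theorem 1.3 and its proof]{Pl}. It has the following consequence.
\begin{enumerate}
\item[(P)] Fix a seed $s$ and an integer row $a$. Write $a^s=[T^0]-[T^1]$, where $T^0,T^1\in\add T_s$ have no common summand. Then the cone $X_a$ of a very general map $T^1\to T^0$ has index $a^t$ at every seed $t$.
\end{enumerate}

\begin{thm}\label{thm:bound}
For each seed $s$ there is a constant $K_s$, depending only on $B^s$, such that for all rows $a,b$, all seeds $t$ and all $i$,
\begin{equation}\label{eq:bound}
a_i^tb_i^t\ge-K_s|a|_s|b|_s.
\end{equation}
\end{thm}

\begin{proof}
By homogeneity and continuity we may assume $a$ and $b$ are integer rows. Take $X=X_a$ and $Y=X_b$ as in (P). Their triangles at $s$ and Hom-finiteness give $\dim\Ext^1(X,Y)\le K_s|a|_s|b|_s$.

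Suppose $a_i^t$ and $b_i^t$ have opposite signs. Since $\Ext^1(X,Y)$ and $\Ext^1(Y,X)$ are dual, we may assume $a_i^t<0<b_i^t$. Let $f_X\colon T^1_X\to T^0_X$ and $f_Y\colon T^1_Y\to T^0_Y$ be the radical maps in the triangles at $t$. Send $h\colon T^1_X\to T^0_Y$ to the composite
\[X\to T^1_X[1]\xrightarrow{h[1]}T^0_Y[1]\to Y[1].\]
If this vanishes, then $T^1_X\to T^0_Y\to Y$ factors through $f_X$. The resulting map $T^0_X\to Y$ lifts to $T^0_Y$, because $T_t$ is rigid. So $h=uf_X+f_Yu'$ for some $u,u'$, and $h$ lies in the radical.

The object $T_{t,i}$ occurs at least $|a_i^t|$ times in $T_X^1$ and at least $b_i^t$ times in $T_Y^0$. Therefore $\dim\Ext^1(X,Y)\ge|a_i^t|\,b_i^t$, which proves \eqref{eq:bound}. The best possible constant in \eqref{eq:bound} depends only on $B^s$.
\end{proof}

Nondegenerate potentials over $\C$ always exist. If the quiver has a maximal green sequence, their Jacobian algebras are finite-dimensional \cite{BDP}. This proves Theorem~\ref{thm:introbound}.

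\begin{cor}\label{cor:bound}
If $B$ comes from a surface or orbifold without boundary, or has type $X_7$, then \eqref{eq:bound} holds with a constant $K$ independent of $s$.
\end{cor}

\begin{proof}
The mutation class is finite, and \eqref{eq:bound} passes from an unfolding to $B$. So it suffices to find suitable potentials for closed surfaces and for $X_7$. With at least two punctures there is a maximal green sequence \cite{Mi}. With one puncture, Labardini-Fragoso's potential is nondegenerate \cite{LF} and has finite-dimensional Jacobian algebra \cite{La1}. For $X_7$ such a potential is constructed in \cite{La2}.
\end{proof}

\section{A criterion in finite mutation type}\label{sec:criterion}

In this section $B$ is mutation-finite and satisfies \eqref{eq:bound} with a single constant $K$. The \emph{mutation loops} $\Gamma=\{g\in\T:B^g=B\}$ form a subgroup of finite index in $\T$. It acts on seeds by left multiplication and on rows by $(ga)^{gt}=a^t$. Let $\Sp$ be the sphere of rays of nonzero rows. We use the same letter for a row and its ray.

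\begin{defn}
Two rows are \emph{coherent} if $a_i^tb_i^t\ge0$ for all $t$ and $i$. A nonzero row $\lambda$ is \emph{isolated} if it is coherent only with its nonnegative multiples. It is \emph{generic} if every rational linear form that vanishes on $\lambda^o$ vanishes on the row space of $B$.
\end{defn}

\begin{thm}\label{thm:criterion}
Suppose $g\in\Gamma$ and $g\lambda^\pm=\theta_\pm\lambda^\pm$, where $\theta_+>1>\theta_->0$. Suppose the rays $\lambda^+$ and $\lambda^-$ are generic and isolated, and have infinite $\Gamma$-orbits. Then $\Prob_o(\cE(a,b))=1$ for all nonzero rows $a,b$.
\end{thm}

We locate a seed $t$ on the sphere by the row $\zeta_t$ with $(\zeta_t)^t=(-1,\dots,-1)$. Note that $\zeta_{ht}=h\zeta_t$ for $h\in\Gamma$. Let $e$ be the row with $e^o=(1,\dots,1)$.

\begin{lem}\label{lem:generic}
Let $\lambda$ be generic. Then its ray is irrational, and $\lambda_i^t\ne0$ for all $t$ and $i$. Moreover, $\min_i|e_i^t|\to\infty$ as $\zeta_t\to\lambda$ in $\Sp$.
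\end{lem}

\begin{proof}
The ray is irrational because the row space of $B$ has dimension at least $2$. Any composite of linear pieces of mutations from $o$ to $t$ is rational and carries the row space of $B$ onto that of $B^t$. No column of $B^t$ is zero. So the $i$th coordinate of such a composite is a rational form that does not vanish on $\lambda^o$. In particular $\lambda_i^t\ne0$, and $\lambda^o\cdot c\ne0$ for every column $c$ of every $C_t$.

Let $c$ be column $i$ of $C_t$. By Theorem~\ref{thm:classical}, $|e_i^t|=\sum_j|c_j|$ and $(\zeta_t)^o\cdot c=-1$. If the last claim failed, the same $c$ would occur for a sequence of seeds with $\zeta_t\to\lambda$. Since $\zeta_t$ is integral and $\lambda$ is irrational, $|\zeta_t|\to\infty$. Dividing by $|\zeta_t|$ would give $\lambda^o\cdot c=0$.
\end{proof}

The next lemma uses only that $\lambda^\pm$ are isolated eigenrows.

\begin{lem}\label{lem:NS}
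For any neighborhoods $V^\pm$ of $\lambda^\pm$ in $\Sp$, we have $g^N(\Sp\setminus V^-)\subseteq V^+$ for all large $N$.
\end{lem}

\begin{proof}
Otherwise, for a sequence of exponents $N\to\infty$, there are rows $a_N$ with $|a_N|=1$ such that $a_N\to a\ne\lambda^-$ and $b_N=g^Na_N\to b\ne\lambda^+$ in $\Sp$.

In some seed, an entry of $a$ has the opposite sign to that of $\lambda^-$. Apply \eqref{eq:bound} to that entry of $a_N$ and $\lambda^-$, with $s=g^{-N}$. This shows that $\theta_-^N|b_N|$ is bounded below, so $|b_N|\to\infty$. Similarly, an entry of $b$ has the opposite sign to that of $\lambda^+$. Applying \eqref{eq:bound} to $b_N$ and $\lambda^+$ with $s=g^N$ gives $|b_N|=O(\theta_+^{-N})$, a contradiction.
\end{proof}

\begin{lem}\label{lem:escape}
With positive probability, there is a neighborhood of $\lambda^-$ that contains none of the rays $\zeta_{t_k}$, $k\ge0$.
\end{lem}

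\begin{proof}
There are probability measures $\nu_t$ on $\Sp$ with
\[\nu_{ht}=h\nu_t\quad(h\in\Gamma),\qquad \nu_t=\frac1n\sum_{k\in[n]}\nu_{tk}.\]
Indeed, the families satisfying the first condition form a compact convex set, and the averaging operator has a fixed point there. All the $\nu_t$ have the same support, which is $\Gamma$-invariant. The orbits of $\lambda^\pm$ are infinite, so the support contains a ray other than these two. By Lemma~\ref{lem:NS} it contains both $\lambda^+$ and $\lambda^-$.

The rays $\lambda^+$ and $\lambda^-$ are not coherent. So they have compact neighborhoods $A^+$ and $A^-$ on which one fixed entry, in one fixed seed, has opposite signs. Let $\delta>0$ be the minimum of $\nu_r(A^\pm)$ as $r$ runs over a finite set of representatives for $\Gamma\backslash\T$.

\emph{Claim.} Let $\lambda\in\Gamma\lambda^-$, and let $V$ be an open neighborhood of $\lambda$. If $\zeta_t$ is close enough to $\lambda$, then $\nu_t(V)\ge\delta$.

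Write $t=hr$ with $r$ a representative. It suffices to show that $hA^+$ or $hA^-$ lies in $V$. Suppose this fails for a sequence of seeds with $\zeta_t\to\lambda$. Choose $y^\pm\in A^\pm$ with $|y^\pm|=1$ and $hy^\pm\notin V$. The rows $hy^+$ and $hy^-$ have entries of opposite sign that are bounded away from $0$. By \eqref{eq:bound} with $s=o$, the product $|hy^+|\,|hy^-|$ is bounded below. So one of the two rows, call it $w$, has $|w|$ bounded below, while $|w|_t$ is bounded above.

Pass to a subsequence along which $w$ converges in $\Sp$. The limit is not $\lambda$, so it has the opposite sign to $\lambda$ in some entry of some seed. Apply \eqref{eq:bound} to that entry of $w$ and $\zeta_t$, with $s=t$. We get $|w|\,|\zeta_t|=O(1)$. But $|\zeta_t|\to\infty$, and the claim follows.

Now suppose that $\zeta_{t_k}$ almost surely accumulates at $\lambda^-$. Then this holds from every starting seed, and so $\zeta_{t_k}$ almost surely accumulates at every ray of $\Gamma\lambda^-$. Choose more than $1/\delta$ of these rays, with disjoint open neighborhoods $V_l$. Each $\nu_{t_k}(V_l)$ is a bounded martingale, so it converges. By the claim its limit is at least $\delta$. This is impossible, since the limits sum to at most $1$.

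So with positive probability $\zeta_{t_k}$ does not accumulate at $\lambda^-$. No $\zeta_t$ equals the irrational ray $\lambda^-$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:cone}
There are a neighborhood $U$ of $\lambda^-$ and a constant $\delta_0>0$ such that $\Prob_o(\cE(a,b))\ge\delta_0$ for all $a,b\in U$.
\end{lem}

\begin{proof}
We have $a^{g^N}=(g^{-N}a)^o$. By Lemma~\ref{lem:generic}, the map $a^o\mapsto a^g$ is linear on a neighborhood $U_0$ of $\lambda^-$. By Lemma~\ref{lem:NS} and continuity, a small enough neighborhood of $\lambda^-$ is mapped into $U_0$ by every $g^{-N}$, $N\ge0$. Inside it, choose a convex cone generated by integer rows $p_1,\dots,p_m$, whose interior $U$ contains $\lambda^-$. Then $a^o\mapsto a^{g^N}$ is linear on $\overline U$ for every $N\ge0$.

By Lemma~\ref{lem:generic}, there is a neighborhood $V$ of $\lambda^+$ such that
\[\zeta_t\in V\quad\Longrightarrow\quad |e_i^t|>K\max_l|p_l|\ \text{ for all }i.\]
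For such $t$, the bound \eqref{eq:bound} and integrality give $e_i^t\,(p_l)_i^t\ge0$ for all $i$ and $l$. By Lemmas~\ref{lem:escape} and~\ref{lem:NS}, for some $N$ the walk started at $g^N$ has positive probability of keeping $\zeta_{t_k}$ in $V$ for all $k$.

Follow such a walk. Suppose $a^o\mapsto a^{t_k}$ is linear on $\overline U$, as it is for $k=0$. Then $a_i^{t_k}$ is a nonzero linear form on $\overline U$ that has weakly the sign of $e_i^{t_k}$ on the generators. So it has strictly that sign on $U$, and the next mutation is again linear on $\overline U$. By induction, all rows in $U$ have the signs of $e$ in every seed of this walk. Finally, the walk from $o$ reaches $g^N$ with positive probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $a,b\in\Sp$. The orbit of $\lambda^+$ is infinite, so some $h_1\in\Gamma$ sends neither $a$ nor $b$ to $\lambda^+$. By Lemma~\ref{lem:NS}, $h=g^{-N}h_1$ sends both into $U$ for large $N$. Since $\Sp\times\Sp$ is compact, $h$ can be taken from a fixed finite set.

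By Lemma~\ref{lem:cone}, $\Prob_{h^{-1}}(\cE(a,b))=\Prob_o(\cE(ha,hb))\ge\delta_0$. So $\Prob_o(\cE(a,b))$ is bounded below by a positive constant, uniformly in $a$ and $b$. As $\Gamma$ has finite index, the same holds for $\Prob_t(\cE(a,b))$, uniformly in $t$. Now apply Lemma~\ref{lem:levy}.
\end{proof}

\section{Surfaces, orbifolds and \texorpdfstring{$X_7$}{X7}}\label{sec:surfaces}

We now produce the loops required by Theorem~\ref{thm:criterion}. The bound assumed there holds by Corollary~\ref{cor:bound}.

For a generic row $\lambda$, let $\mathcal K(\lambda)$ be the set of rows coherent with $\lambda$. Since $\lambda$ has no zero entries, every map $a^o\mapsto a^t$ is linear on $\mathcal K(\lambda)$. Hence $\mathcal K(\lambda)$ is a closed convex cone containing no line. We will apply the Perron--Frobenius theorem to it: a linear map preserving such a cone has an eigenvector in the cone whose eigenvalue is the spectral radius of the map on the span of the cone.

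We also use the following observation. If $\lambda$ is an eigenvector, with eigenvalue $\theta$, of a piecewise linear map with rational coefficients, then the $\Q$-span of its entries is a vector space over $\Q(\theta)$. So this span has dimension at least $\deg\theta$.

\subsection{Surfaces and orbifolds without boundary}

\begin{thm}\label{thm:surfaces}
If $B$ comes from a surface or orbifold without boundary, then $\Prob_o(\cE(a,b))=1$ for all nonzero rows $a,b$.
\end{thm}

\begin{proof}
We may assume that $B$ unfolds to the matrix $\widetilde B$ of a closed surface $\Sigma$, of genus $\mathsf g$ with $P$ punctures, as in Section~\ref{sec:prelim}. For a surface, $\widetilde B=B$. Put $d=6\mathsf g-6+2P$. Our assumptions on $B$ give $d\ge2$.

We recall the standard dictionary \cite{FG,FST,FoT}. Rows are shear coordinates of measured laminations on $\Sigma$ that may spiral into the punctures, and integer rows are finite systems of curves. The amounts of spiralling at the punctures are linear forms. Their common kernel $R$ is the space of compactly supported measured laminations. It is the row space of $\widetilde B$ and has dimension $d$. It consists of lifts of rows of $B$ and contains the lift of the row space of $B$. Every mapping class of $\Sigma$ has a power that fixes all punctures and acts as an element of $\Gamma$.

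By Strenner's theorem \cite[Theorem 8.9]{St}, $\Sigma$ has a pseudo-Anosov map whose stretch factor has degree $d$. Let $\lambda^\pm\in R$ be its invariant laminations, and let $g\in\Gamma$ be a power as above. By the observation, no nonzero rational form on $R$ vanishes on $\lambda^\pm$. So both are generic.

We use the following facts from Thurston's theory \cite{FLP}. If $D$ is the Dehn twist about a curve $\gamma$ and $\mu\in R$, then $D^N\mu/N\to i(\mu,\gamma)\gamma$, where $i$ is the intersection number. Weighted curves are dense in $R$, the function $i$ is continuous, and $i(\mu,\mu)=0$. No nonzero $\mu\in R$ has zero intersection with both $\lambda^+$ and $\lambda^-$. Finally, $g^{-N}\mu$ tends projectively to $\lambda^-$ for every nonzero $\mu\in R$ off the ray $\lambda^+$.

Under powers of a Dehn twist, the irrational rays $\lambda^\pm$ converge to a rational ray. So their orbits are infinite. It remains to show that $\lambda^+$ is isolated; the argument for $\lambda^-$ is the same. Put $\mathcal K=\mathcal K(\lambda^+)$, and note that $g\mathcal K=\mathcal K$.

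Suppose first that $\mathcal K\cap R$ is larger than the ray $\lambda^+$. Applying $g^{-N}$ shows that $\lambda^-\in\mathcal K$. Let $\mu=\lambda^++\lambda^-\ne0$, where the sum is taken in coordinates. Every loop acts linearly on $\mathcal K$. Applying this to powers of Dehn twists gives
\[i(\mu,\gamma)=i(\lambda^+,\gamma)+i(\lambda^-,\gamma)\]
for every curve $\gamma$. Letting weighted curves tend to $\mu$ gives $0=i(\lambda^+,\mu)+i(\lambda^-,\mu)$, which is impossible. So $\mathcal K\cap R$ is the ray $\lambda^+$.

Now suppose $\mathcal K\not\subseteq R$. The loop $g$ acts trivially modulo $R$, so it has the eigenvalue $1$ on the span of $\mathcal K$. The Perron--Frobenius theorem for $g^{-1}$ gives a nonzero $a\in\mathcal K$ with $ga=\theta'a$ and $\theta'\le1$. This row is not on the ray $\lambda^+$, so it is not in $R$, and hence $\theta'=1$. The fixed set of $g$ is a finite union of rational polyhedral cones, so it contains a nonzero integer row. This is a system of curves preserved by a pseudo-Anosov map, a contradiction.

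Thus Theorem~\ref{thm:criterion} applies.
\end{proof}

\subsection{The quiver \texorpdfstring{$X_7$}{X7}}

\begin{thm}\label{thm:X7}
If $B$ has type $X_7$, then $\Prob_o(\cE(a,b))=1$ for all nonzero rows $a,b$.
\end{thm}

\begin{proof}
The usual quiver $X_7$ consists of three triangles $0\to i\Rightarrow i'\to0$, for $i=1,2,3$. Mutating at $0$ gives the quiver $Q$ with single arrows
\[i\to i',\qquad i\to0\to i',\qquad i'\to j\quad(j\ne i).\]
We take $Q$ as the initial quiver. Mutate at $1$ and then at $2'$, reverse all arrows, and rename the vertices $0,2,2',1',3',1,3$ as $1,1',2,2',3,3',0$. The result is $Q$ again.

Write a row as $(z;x_1,x_2,x_3;y_1,y_2,y_3)$, in the order $0;1,2,3;1',2',3'$. Put $u_+=\max(u,0)$ and $u_-=\min(u,0)$. With $u=x_1$ and $w=y_2+u_-$, the operation above acts on rows by
\[f(a)=-\bigl(x_3+w_+;\ \ z+u_+,\ -w,\ y_3+u_-;\ \ x_2+w_-,\ y_1+u_++w_+,\ w_--u\bigr).\]
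Both $f$ and $f^{-1}$ preserve coherence. The renaming has order $12$, so $f^{12}$ is the action of some $g\in\Gamma$. The map $f$ negates the sum of the entries, and this sum vanishes on the rows of $B$.

Let $\theta\approx1.4196$ be the unique positive root of $p(x)=x^6-x^5-x-1$. Put $\omega=\theta^2+\theta^{-1}+\theta^{-2}$ and
\begin{align*}
\lambda^+&=(\theta;\ -1,\ -\theta^3-1-\theta^{-1},\ -\theta^2;\ \theta^5+\theta^2,\ -\theta^4-\theta,\ \theta^3+1),\\
\lambda^-&=(-1-\theta^{-1};\ 1,\ \theta\omega,\ -\theta^2;\ -\theta^2\omega,\ \omega,\ \theta).
\end{align*}
We have $u,w<0$ at $\lambda^+$ and $u,w>0$ at $\lambda^-$. Substitution gives $f(\lambda^\pm)=\theta^{\pm1}\lambda^\pm$.

The polynomial $p$ is irreducible. Indeed, for a root $x$, the number $x-x^{-1}$ is a root of the irreducible cubic $y^3-y^2+3y-2$. So every factor of $p$ has degree divisible by $3$, while $p$ has an irreducible quartic factor modulo $2$. By the observation, the only rational relation among the entries of $\lambda^\pm$ is that their sum is zero. So both rows are generic.

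The linear piece of $f$ at $\lambda^+$ has as its eigenvalues $-1$ and the six roots of $p$. Among these, $\theta$ is the only positive one. All the others have smaller modulus, since a root satisfies $|x|^6\le|x|^5+|x|+1$, with equality only for $x>0$. The Perron--Frobenius theorem for $f^{-1}$ on $\mathcal K(\lambda^+)$ says that the smallest modulus of an eigenvalue on its span is itself an eigenvalue. It must be $\theta$, so the span is a line and $\lambda^+$ is isolated. At $\lambda^-$ the eigenvalues are the inverses of these, and the same argument with $f$ shows that $\lambda^-$ is isolated.

Let $\sigma$ be the automorphism of $Q$ that rotates the indices $1,2,3$. Then $\Gamma$ contains loops with eigenrows $\sigma^l\lambda^\pm$ for $l=0,1,2$. By Lemma~\ref{lem:NS}, a finite $\Gamma$-orbit would lie in each of the three pairs $\{\sigma^l\lambda^+,\sigma^l\lambda^-\}$. Their intersection is $\sigma$-invariant and has at most two elements, so $\sigma$ would fix $\lambda^+$ or $\lambda^-$. It does not. Hence all orbits are infinite, and Theorem~\ref{thm:criterion} applies.
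\end{proof}

\section{Elliptic types}\label{sec:elliptic}

In these types the seeds approach a circle of slopes, and we can estimate the frozen entries directly.

\begin{thm}\label{thm:elliptic}
If $B$ has elliptic type, then $\Prob_o(\cE(a,b))=1$ for all nonzero integer rows $a,b$.
\end{thm}

We may assume that $B$ unfolds to a matrix $\widetilde B$ of type $E_6^{(1,1)}$, $E_7^{(1,1)}$ or $E_8^{(1,1)}$. Let $\cD$ be the bounded derived category of coherent sheaves on the weighted projective line with weights $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$ respectively, and let $p$ be the largest weight.

The orbit category $\cC=\cD/\tau^{-1}[1]$ is a cluster category for $\widetilde B$ as in Section~\ref{sec:bound}. Its indecomposable objects are the indecomposable sheaves, and its cluster-tilting objects are the tilting sheaves \cite{Am,BKL,BG}. So each seed $t$ of $B$ gives a tilting sheaf $T_t$ with labeled summands $T_{t,j}$.

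Let $v(E)\in\Z^2$ be the rank and degree of $E$, so that its \emph{slope} is degree divided by rank. We use the following facts from \cite{LM1,LM2}.
\begin{itemize}
\item An indecomposable object of $\cD$ has $v\ne0$. The functor $\tau$ preserves slopes, and there is no nonzero map from an indecomposable sheaf to one of smaller slope.
\item Autoequivalences of $\cD$ act on $v$ through $SL_2(\Z)$, and every matrix occurs.
\item For an exceptional sheaf, $v$ is at most $p$ times a primitive vector. The number of exceptional sheaves with a given $v$ is bounded.
\end{itemize}
Moreover, the Euler form satisfies
\begin{equation}\label{eq:RR}
\langle E,F\rangle=\tfrac1p\det(v(E),v(F))+O(1)
\end{equation}
uniformly over indecomposable $E,F\in\cD$. Indeed, $K_0\otimes\Q$ is the orthogonal sum of the $\tau$-invariant plane and $\ker v$. On the plane, the Euler form is $\frac1p\det$ by Riemann--Roch. On $\ker v$, its quadratic form is positive definite. An indecomposable object has $\langle E,E\rangle\le1$, so its component in $\ker v$ is bounded.

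\begin{lem}\label{lem:slope}
Almost surely, there is an irrational number $q$ such that the slope of $T_{t_k,j}$ tends to $q$ for every $j$.
\end{lem}

\begin{proof}
Two summands of a tilting sheaf have nonnegative Euler form in both orders. By \eqref{eq:RR}, the determinants $\det(v(T_{t,i}),v(T_{t,j}))$ are therefore bounded. The vectors $v(T_{t,j})$ span $\Q^2$ and are bounded multiples of primitive vectors. So up to $SL_2(\Z)$ there are finitely many such tuples of vectors, and up to autoequivalence there are finitely many $T_t$.

Hence the words $h$ for which $T_h$ is the image of $T_o$ under an autoequivalence form a subgroup $\Gamma_0$ of finite index in $\T$. There is a homomorphism $\rho\colon\Gamma_0\to PSL_2(\Z)$ with $v(T_{ht,j})=\pm\rho(h)v(T_{t,j})$. The matrix $\rho(h)$ determines $T_h$ up to boundedly many choices, and the exchange graph of $B$ has exponential growth \cite{FSTT}. So $\rho(\Gamma_0)$ has exponential growth, and it is non-elementary.

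Let $G_m$ be the image under $\rho$ of the $m$th visit of the walk to $\Gamma_0$. This is a product of $m$ independent, identically distributed matrices whose support generates $\rho(\Gamma_0)$. The times between visits have exponential tails. By Furstenberg's theorems \cite{BL}, almost surely $\|G_m\|$ grows exponentially, and the major axis of the image of the unit circle under $G_m$ converges to a line whose law has no atoms. So the slope $q$ of this line is almost surely irrational.

Almost surely the $m$th excursion has length $O(\log m)$. During it, $v(T_{t_k,j})=\pm G_mu$ with $|u|\le m^{O(1)}$. The component of $G_mu$ perpendicular to the major axis has length at most $|u|/\|G_m\|$, which tends to $0$. Since $G_mu$ is a nonzero integer vector, its slope tends to $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
Fix a walk as in Lemma~\ref{lem:slope}. Lift $a$ and $b$ to rows of $\widetilde B$, and represent them by sheaves $X_a$ and $X_b$ as in (P). Their indecomposable summands have finitely many slopes, none equal to $q$. After applying an autoequivalence, we may assume that all these slopes are greater than $q$, allowing $\infty$.

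Let $T=T_{t_k}$ with $k$ large. By Serre duality, $\Ext^1(T,X_a)=0$ in the category of sheaves. So there is an exact sequence $0\to T^1\to T^0\to X_a\to0$ with $T^0,T^1\in\add T$. Thus the index of $X_a$ is its class in $K_0$, written in the basis of summands of $T$. Let $S_i\in\cD$ correspond to the simple modules over the endomorphism algebra of the sheaf $T$. Then $\langle T_{t_k,j},S_i\rangle=\delta_{ij}$, and so
\[a_i^{t_k}=\langle X_a,S_i\rangle,\qquad b_i^{t_k}=\langle X_b,S_i\rangle.\]

By \eqref{eq:RR}, $\det(v(T_{t_k,j}),v(S_i))$ is bounded. The vectors $v(T_{t_k,j})$ tend to infinity in the irrational direction $q$, and $v(S_i)$ is a nonzero integer vector. Hence $v(S_i)$ also tends to infinity, and its slope tends to $q$.

The vectors $v(E)$, for the summands $E$ of $X_a$ and $X_b$, all lie strictly on one side of the line of slope $q$. By \eqref{eq:RR}, for large $k$ the numbers $\langle E,S_i\rangle$ are all nonzero and have the same sign. Summing over $E$ gives $a_i^{t_k}b_i^{t_k}>0$.
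\end{proof}

\section{The exceptions}\label{sec:converse}

Following \cite{FeT}, call a nonzero integer row \emph{admissible} if it extends $B$ to a mutation-finite matrix. The main theorem of \cite{FeT} says that in rank at least $3$, admissible rows exist exactly in finite type, in affine type, for surfaces and orbifolds with boundary, and in type $X_6$.

\begin{prop}\label{prop:converse}
In each of these cases, a random mutation sequence is eventually sign-coherent with probability $0$.
\end{prop}

\begin{proof}
We find an admissible row with at most two nonzero entries in some seed.
\begin{itemize}
\item In finite type every nonzero integer row is admissible, so we take a unit vector.
\item In affine type, some diagram in the mutation class has an edge of weight $4$. By \cite{FeT}, admissibility there is a condition only on the entries at the ends of such an edge, and there is an admissible row supported on these two vertices.
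\item For a surface or orbifold with boundary, choose a triangulation without self-folded triangles and glue a triangle onto a boundary segment. That segment becomes an arc of a larger surface or orbifold, so its row is admissible. Its only nonzero entries are at the other sides of the original triangle containing it.
\item The quiver $X_6$ is obtained from the usual quiver $X_7$ by deleting the vertex $3'$. The row of that vertex is admissible and is supported on $\{0,3\}$.
\end{itemize}
As $n\ge3$, our row $a$ has a zero entry in that seed. The pair $(B^{t_k},a^{t_k})$ performs a random walk on a finite connected graph. So almost surely $a^{t_k}$ has a zero entry for infinitely many $k$, and $\cE(a,a)$ fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (2) and (3) are equivalent by \cite{FeT}. Theorems~\ref{thm:infinite}, \ref{thm:surfaces}, \ref{thm:X7} and~\ref{thm:elliptic} show that (3) implies (1). If (3) fails, then Proposition~\ref{prop:converse} shows that the probability in (1) is $0$.
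\end{proof}

\begin{rem}
The set of sequences of probability $1$ in Theorem~\ref{thm:main} serves all integer frozen rows at once. The random walk converges to an end of $\T$ and visits every seed on the way to it. So under condition (2), almost every \emph{reduced} mutation sequence is also eventually sign-coherent for all integer frozen rows at once. This is the order of quantifiers discussed at the end of \cite{BN}.
\end{rem}

\end{document}
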